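\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\noi}{\noindent}
\newcommand{\Tr}{\mathrm{tr}\,}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\alg}{\mathcal{A}}

\begin{document}

\title{Finite Flavour Parameters in the\\ $n$-Generation Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the {\it one-loop finite} combinations of quark mass ratios
and mixing parameters in the Standard Model with one Higgs doublet and $n$
generations. Besides the $n-1$ known ones, there are two more for $n=4$ and
$n^2-4n+1$ more for $n\geq5$, and we construct them explicitly. We then
classify, for any $n$ and any non-zero masses, the relations that remain
finite at two loops. They are exactly those imposed by flavour and CP
symmetries of the decoupled sectors of the mass matrices.
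\end{abstract}

\section{Introduction}

The quark masses and mixing angles are inputs of the Standard Model (SM), and
each of them has its own counterterm. A relation between them can be a
prediction only if the divergences of its two sides cancel \cite{GP}. The
usual way to ensure this is to impose a horizontal symmetry, but with a single
Higgs doublet such a symmetry cannot fix a non-trivial Cabibbo angle
\cite{BGS}. Buysse \cite{Buysse} observed that the cancellation can take
place without any symmetry. With two generations, he found a one-parameter
family of {\it one-loop finite} relations between the Cabibbo angle and the
mass ratios. He left two questions open: the extension to more generations,
and the effect of higher loops.

On the first question, Harrison, Krishnan and Scott \cite{HKS} showed that
the eigenvalue ratios of the product of the Hermitian up and down Yukawa
matrices do not run at one loop (see also \cite{FMS,Tsuyuki}). They worked
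with three generations, but their argument gives $n-1$ finite parameters for
$n$ generations. To our knowledge no other finite function of the mass ratios
and mixings has appeared in the literature. On the second question, the
stability of the loci protected by a symmetry is well established
\cite{FMS,Dolan}, and the existence of higher-loop invariants was raised in
\cite{BST}. The answer is not obvious, since scalar theories do possess
all-order relations which follow from no ordinary symmetry \cite{FGOO,HF,CM}.

In this paper we answer both questions for arbitrary $n$. At one loop the
number of finite parameters grows quadratically with $n$. For $n\geq5$ it is
$n^2-3n$, so that only $3n-1$ of the $n^2-1$ mass ratios and mixing
parameters diverge. At two loops we prove a converse of the usual symmetry
argument: a relation is finite only if it is a symmetry condition. This holds
whatever the scheme, and also for degenerate masses and vanishing angles.

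\vspace{6mm}

We start by recalling the known relations in matrix form. We then exhibit a
family of matrices which all evolve like Jarlskog's commutator, and we build
new finite parameters from them. The case of four generations is worked out
in detail, after which we prove that the list is complete for every $n$.
Finally we turn to the two-loop corrections. Two algebraic arguments are
deferred to the Appendix.

\section{The Cabibbo Angle and the Known Relations}

Let $Y_u$ and $Y_d$ be the $n\times n$ Yukawa matrices, $n\geq2$. All quarks
are taken to be massive, so that
\begin{equation*}
U=Y_uY_u^\dagger\qquad\mbox{and}\qquad D=Y_dY_d^\dagger
\end{equation*}
\noi are positive. Mass ratios and mixings are unchanged by a common unitary
rotation of $U$ and $D$, and by separate rescalings of $U$ and of $D$. We
call {\it flavour parameter} any smooth function of $(U,D)$ invariant under
these transformations, and {\it relation} any submanifold $V$ of pairs
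$(U,D)$ invariant under them.

With $\kappa=1/16\pi^2$ and a dot for the derivative with respect to
$\kappa\ln\mu$, the one-loop equations read \cite{MV,LX}
\begin{equation}
\dot Y_u=\left[\gamma_u+\tfrac32(U-D)\right]Y_u\ ,\qquad
\dot Y_d=\left[\gamma_d-\tfrac32(U-D)\right]Y_d
\label{one}
\end{equation}
\noi where $\gamma_u$ and $\gamma_d$ are real and flavour-blind. The one-loop
divergence of a parameter is proportional to its derivative along
(\ref{one}). A flavour parameter is therefore one-loop finite when it is
conserved, and a relation is one-loop finite when the flow is tangent to it.

Setting $\gamma=\gamma_u+\gamma_d$, one finds
\begin{equation}
(UD)\dot{}=2\gamma\,UD+\tfrac32[U-D,UD]\ ,\qquad
(DU)\dot{}=2\gamma\,DU-\tfrac32[U-D,DU]\quad .
\label{prod}
\end{equation}
\noi The eigenvalues $\omega_i$ of $UD$ thus run at a common rate, and their
ratios are finite \cite{HKS}. For two generations the only ratio can be
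traded for
\begin{equation}
\lambda_C=\frac{\Tr UD}{\sqrt{\det UD}}
=\frac{(m_u^2+m_c^2)(m_d^2+m_s^2)+(m_u^2-m_c^2)(m_d^2-m_s^2)\cos2\theta_C}
{2\,m_um_cm_dm_s}
\label{lamC}
\end{equation}
\noi which is the integration constant of \cite{Buysse}.

\section{The Generalized Commutators}

Equation (\ref{prod}) contains more than the conservation of a spectrum.
Consider the matrices
\begin{equation*}
C_k=(UD)^k-(DU)^k\ ,\qquad k=1,2,\dots
\end{equation*}
\noi of which the first is Jarlskog's commutator \cite{Jarlskog}. From
(\ref{prod}),
\begin{equation*}
\dot C_k=2k\gamma\,C_k+\tfrac32\left[U-D,\,(UD)^k+(DU)^k\right]\quad .
\end{equation*}
\noi Since $U(DU)^k=(UD)^kU$ and $D(UD)^k=(DU)^kD$, the last commutator
reduces to
\begin{equation*}
U(UD)^k+(UD)^kD-D(DU)^k-(DU)^kU\quad .
\end{equation*}
\noi The same identities reduce $\{U+D,C_k\}$ to the same four terms. Hence
\begin{equation}
\dot C_k=2k\gamma\,C_k+\tfrac32\{U+D,\,C_k\}\quad .
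\label{cong}
\end{equation}
\noi For $k=1$ and $n=3$, this gives the multiplicative running of
$\det[U,D]$ found in \cite{ADG}. The point is that the matrix $U+D$ in
(\ref{cong}) is the same for all $k$. The scale-invariant ratios
\begin{equation}
L_k=(\det UD)^{-(k-1)/n}\;C_1^{-1}C_k
\label{Lk}
\end{equation}
\noi therefore obey
\begin{equation*}
\dot L_k=\tfrac32\,[L_k,\,U+D]\quad .
\end{equation*}
\noi One concludes that {\it all the traces}
\begin{equation}
\Tr\left(L_{k_1}L_{k_2}\cdots L_{k_m}\right)
\label{traces}
\end{equation}
\noi {\it are one-loop finite}. So is, for instance,
\begin{equation}
I=\det L_2=\frac{\det\left[(UD)^2-(DU)^2\right]}{\det[U,D]\;\det UD}\quad .
\label{I}
\end{equation}

To see what is new in these parameters, we pass to the matrices
\begin{equation*}
H=Y_u^\dagger Y_u\qquad\mbox{and}\qquad M=Y_u^\dagger DY_u\quad .
\end{equation*}
\noi Any pair of positive matrices $(H,M)$ can occur, and up to unitary
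rotations it carries the same information as $(U,D)$. Conjugation by $Y_u$
sends $H$ to $U$, $M$ to $UD$ and $[H,M^k]$ to $UC_k$. We work in an
orthonormal basis $e_i$ where $M=\mathrm{diag}(\omega_1,\dots,\omega_n)$, and
we take the $\omega_i$ distinct. Then
\begin{equation*}
\det[H,M^k]=\sum_\sigma\mathrm{sgn}\,\sigma\,
\prod_iH_{i\sigma(i)}\left(\omega_{\sigma(i)}^k-\omega_i^k\right)
\end{equation*}
\noi where only the permutations without fixed point contribute. The
monomials $\prod_iH_{i\sigma(i)}$ are linearly independent, so $C_1$ is
generically invertible. In passing from $k=1$ to $k=2$, each term is
multiplied by $\prod_i(\omega_i+\omega_{\sigma(i)})$. For $n=2$ and $n=3$
this factor is the same for all terms, and one gets respectively
\begin{equation*}
I=\lambda_C^2\qquad\mbox{and}\qquad
I=\frac{(\omega_1+\omega_2)(\omega_2+\omega_3)(\omega_3+\omega_1)}
{\omega_1\omega_2\omega_3}\quad .
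\end{equation*}
\noi For $n\geq4$ the factor depends on $\sigma$. Formula (\ref{I}) thus
reproduces known parameters for two and three generations, but from four
generations on it is {\it not} a function of the $\omega_i$.

It will be convenient to replace the powers of $M$ by its projectors
$E_i=e_ie_i^\dagger$ and to define
\begin{equation}
\ell_i=(\det M)^{1/n}\,[H,M]^{-1}[H,E_i]\quad .
\label{ell}
\end{equation}
\noi Up to conjugation by $Y_u$, the $\ell_i$ are linear combinations of
$L_1,\dots,L_{n-1}$, with coefficients that depend only on the ratios
$\omega_i/\omega_j$. Traces of products of the $\ell_i$ are therefore finite
too.

\section{The Four-Generation Mixing Matrix}

For $n=4$, the commutator of $H$ with a sum of two projectors consists of two
off-diagonal $2\times2$ blocks. This gives
\begin{equation}
\begin{aligned}
\Delta_2&=\det[H,E_1+E_2]=|H_{13}H_{24}-H_{14}H_{23}|^2\\
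\Delta_3&=\det[H,E_1+E_3]=|H_{12}H_{34}-H_{14}H_{32}|^2\\
\Delta_4&=\det[H,E_1+E_4]=|H_{12}H_{43}-H_{13}H_{42}|^2\quad .
\end{aligned}
\label{four}
\end{equation}
\noi The ratios $\Delta_3/\Delta_2$ and $\Delta_4/\Delta_2$ are ratios of the
determinants $\det(\ell_1+\ell_j)$, hence finite. They are independent of
each other at fixed $\omega_i$. Indeed, at $H_{14}=0$ one can vary separately
$|H_{13}H_{24}|$, $|H_{12}H_{34}|$ and the relative phase of the two terms in
$\Delta_4$. Together with the eigenvalue ratios, we have five finite
parameters.

The new ones have a simple description. One has $H_{ij}=v_i^\dagger v_j$,
where the $v_i=Y_ue_i$ are the eigenvectors of $UD$, and the normalization of
the $v_i$ drops out of the ratios. They measure the failure of these
eigenvectors to be orthogonal.

Let us label the up-type eigenvectors $u_i$, the down-type eigenvectors $d_i$
and the $v_i$ by increasing eigenvalue. Let all the successive mass ratios go
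to zero at fixed mixing matrix $K$, the leading principal minors of $K$ being
non-zero. The exterior powers of $UD$ and of $(UD)^{-1}$, suitably
normalized, then tend to matrices of rank one with non-zero trace. Their
dominant eigenvectors show that the direction of $v_i$ tends to
\begin{equation*}
\mathrm{span}(u_i,\dots,u_4)\,\cap\,\mathrm{span}(d_1,\dots,d_i)\quad .
\end{equation*}
\noi This is the $i$-th column of the lower factor in the triangular
decomposition of $K$. In the hierarchical limit, the two new parameters are
thus functions of the mixing angles and phases alone.

\section{The Complete Set of Finite Parameters}

We now bound the number of finite parameters from above. In the variables
$(H,M)$, equation (\ref{one}) becomes
\begin{equation*}
\dot H=2\gamma_uH+3(H^2-M)\ ,\qquad \dot M=2\gamma M\quad .
\end{equation*}
\noi A flavour parameter is invariant under separate rescalings of $H$ and
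$M$. As in \cite{Buysse}, the finiteness condition then splits in two (see
Appendix A): the parameter must be annihilated by both variations
$\delta H=H^2$ and $\delta H=M$, at fixed $M$. It must also be annihilated by
their Lie brackets. Up to numerical factors, the bracket of $M^k$ with $H^2$
is $\{M^k,H\}$, and the brackets of $\{M^k,H\}$ with $M$ and with $H^2$ are
$M^{k+1}$ and $HM^kH$. All $k\geq1$ are reached in this way, and the powers
of $M$ span the real diagonal matrices. Including the rephasings of the
$e_i$, we obtain all the variations
\begin{equation}
\delta H=a+bH+Hb^\dagger+HcH
\label{vars}
\end{equation}
\noi with $a$, $c$ real diagonal and $b$ complex diagonal.

These variations span a space of dimension $4n-s$, where $s$ is the dimension
of the kernel of $(a,b,c)\mapsto\delta H$. After complexification, $s$ counts
the complex diagonal solutions of
\begin{equation}
a+bH+Hb'+HcH=0\quad .
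\label{ker}
\end{equation}
\noi Introduce the $n$ planes
\begin{equation*}
\Pi_i=\mathrm{span}(e_i,He_i)\subset\CC^n\quad .
\end{equation*}
\noi If (\ref{ker}) holds, the matrix $\varphi=b+Hc$ satisfies
$\varphi H=-a-Hb'$, and so maps each $\Pi_i$ into itself. Conversely, a
matrix $\varphi$ with this property defines $a$, $b$, $b'$ and $c$ uniquely
through its action on $e_i$ and $He_i$. Hence $s$ is the dimension of the
algebra of matrices that preserve the $n$ planes. We show in Appendix B that,
for generic $H$,
\begin{equation}
s=4,\ 3,\ 2,\ 1\qquad\mbox{for}\qquad n=2,\ n=3,\ n=4,\ n\geq5\quad .
\label{s}
\end{equation}
\noi There are $n^2+n$ variables $(H,\omega_i)$, and the rescaling of $M$
provides one more direction besides (\ref{vars}). The number of independent
finite parameters is therefore at most
\begin{equation}
n^2+n-(4n-s)-1=n^2-3n+s-1\quad .
\label{bound}
\end{equation}

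For $n=2,3,4$ this equals $1,2,5$, and we have already found that many. For
$n\geq5$ we must show that the traces supply $n^2-4n+1$ independent functions
at fixed $M$. They are rational functions of $H$, which we extend to complex
matrices. Take a generic Hermitian $H$. The $\ell_i$ then have no common
invariant subspace (Appendix B). We use the following result
\cite{Artin,Procesi}: if two families of complex matrices give the same trace
for every product, and one family is irreducible, they are related by a
simultaneous similarity. Now the image of $\ell_i$ is $[H,M]^{-1}\Pi_i$. If a
nearby complex $\tilde H$ has the same traces as $H$, there is thus an
invertible $g$ which sends each $\tilde\Pi_i$ to $\Pi_i$. Writing $ge_i$ and
$g\tilde He_i$ in the basis $e_i$, $He_i$ gives
\begin{equation*}
\tilde H=(b+Hc)^{-1}(a+Hb')
\end{equation*}
\noi with diagonal $a,b,b',c$, whose common scale is irrelevant. The level
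set of the traces through $H$ has therefore complex dimension at most $4n-1$,
and their differentials have rank at least $n^2-4n+1$. Since the Hermitian
matrices span all matrices over $\CC$, the real and imaginary parts of the
traces have at least this rank on Hermitian matrices. With the $n-1$
eigenvalue ratios, the bound (\ref{bound}) is reached.

At a generic point, the variations (\ref{vars}) and the rescaling of $M$ thus
span the tangent space of the common level set of our parameters. Any finite
relation is tangent to these variations, and is locally a union of such level
sets. This is our first result.

\begin{quote}
{\it Near a generic point, every one-loop finite flavour parameter is a
function of the ratios $\omega_i/\omega_j$ and of the traces (\ref{traces}),
and every one-loop finite relation is a set of equations between them. The
number of independent ones is given below.}
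\end{quote}

\begin{center}
\begin{tabular}{l|ccccc}
generations & $2$ & $3$ & $4$ & $5$ & $n\geq5$\\
\hline
mass ratios and mixing parameters & $3$ & $8$ & $15$ & $24$ & $n^2-1$\\
eigenvalue ratios of $UD$ & $1$ & $2$ & $3$ & $4$ & $n-1$\\
all finite parameters & $1$ & $2$ & $5$ & $10$ & $n^2-3n$
\end{tabular}
\end{center}

\noi Geometrically, the new parameters are the projective invariants of the
$n$ planes $\Pi_i$, seen as $n$ lines in $\CC P^{n-1}$. Three generic lines
in a projective plane have no invariant, which is why the effect starts at
four generations.

\section{The Two-Loop Corrections}

A one-loop finite relation may receive a finite correction, and this
correction has to be allowed for at the next order. We write $V$ locally as
$F=0$, where $F$ is a set of scale-invariant functions of $(U,D)$ with
independent differentials, and we consider
\begin{equation}
F+\kappa F_1=0\ ,\qquad F_1=f_0+\sum_{a=1}^3g_a^2f_a+\lambda_Hf_H\quad .
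\label{corr}
\end{equation}
\noi Here the $g_a$ are the gauge couplings and $\lambda_H$ is the quartic
coupling. The $f$'s are arbitrary smooth functions of the quark and lepton
Yukawa couplings, with the degree required by loop counting under a common
rescaling of these couplings: two for $f_0$ and zero for the others. They may
for instance contain logarithms of mass ratios. We call $V$ {\it two-loop
finite} if $F_1$ can be chosen so that (\ref{corr}) is preserved through two
loops, for all values of the gauge, quartic and lepton couplings. A change of
mass-independent scheme only modifies $F_1$, so the notion does not depend on
the scheme.

In the $\overline{\mathrm{MS}}$ scheme, the two-loop term to be added inside
the first bracket of (\ref{one}) is $\kappa$ times \cite{MV,LX}
\begin{equation}
\tfrac32U^2-DU-\tfrac14UD+\tfrac{11}4D^2-6\lambda_HU+\alpha\,U+\alpha'D+\sigma
\label{two}
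\end{equation}
\noi and the down-type term has the same form with $U\leftrightarrow D$. The
coefficients $\alpha$ and $\alpha'$ are real and linear in the $g_a^2$ and in
the Yukawa traces, while $\sigma$ is real and flavour-blind. We need three
more facts about the one-loop flow \cite{LX}. First,
$\dot\lambda_H=12\lambda_H^2+\dots$, the other terms being at most linear in
$\lambda_H$. Second, every Yukawa matrix has the same term $-\frac94g_2^2$ in
its $\gamma$. Third, $\dot g_2=b_2g_2^3$ with the usual coefficient
$b_2=(8n-43)/6$, which vanishes for no integer $n$.

Let $\beta_1$ and $\beta_2$ be the one- and two-loop vector fields. One-loop
finiteness means that $\beta_1F=\Omega F$ for some matrix $\Omega(U,D)$. At
the next order, (\ref{corr}) is preserved if and only if
\begin{equation}
\beta_2F+\beta_1F_1-\Omega F_1=0\qquad\mbox{on }V\quad .
\label{hom}
\end{equation}
\noi We set $g_1=g_3=0$ and compare the powers of $\lambda_H$ and $g_2^2$.
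Flavour-blind terms drop out of $\beta_2F$. Also, if one of the $f$'s
vanishes on $V$, so does its derivative along $\beta_1$. We denote a
variation by $(\delta U;\delta D)$.

The $\lambda_H^2$ term of (\ref{hom}) is $12f_H$, so $f_H=0$ on $V$. The
term linear in $\lambda_H$ then says that $(U^2;D^2)$ is tangent to $V$. We
split this field, and the one-loop field
\begin{equation*}
\left(3U^2-\tfrac32\{U,D\}\,;\,3D^2-\tfrac32\{U,D\}\right)\ ,
\end{equation*}
\noi according to their degrees in $U$ and $D$. It follows that each of
\begin{equation}
(U^2;0)\ ,\qquad(0;D^2)\ ,\qquad(\{U,D\};0)\ ,\qquad(0;\{U,D\})
\label{fourfields}
\end{equation}
\noi is tangent to $V$. The $\alpha$ and $\alpha'$ terms consequently drop
out of (\ref{hom}) as well. The $g_2^4$ term is now $2b_2f_2$, because $f_2$
has degree zero, so $f_2=0$ on $V$. The $g_2^2$ term is then $-\frac92f_0$,
so $f_0=0$ on $V$. What remains of (\ref{hom}) says that the first four terms
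of (\ref{two}), with their down-type partners, define a field tangent to $V$.
Its component of degree two in $D$ is
\begin{equation}
\left(\tfrac{11}4\{D^2,U\}\,;\,3D^3\right)\quad .
\label{cubic}
\end{equation}

The bracket of $(0;D^2)$ with $(\{D^k,U\};0)$ is $k\,(\{D^{k+1},U\};0)$.
These fields are therefore tangent for all $k\geq1$, and by (\ref{cubic}) so
is $(0;D^3)$. The bracket of $(0;D^2)$ with $(0;D^k)$ is $(k-2)(0;D^{k+1})$,
which gives all the higher powers. The Cayley--Hamilton theorem supplies the
powers $k\leq0$. Exchanging $U$ and $D$, we find that $V$ is tangent to
\begin{equation}
(U^k;0)\ ,\quad(0;D^k)\ ,\quad(\{D^k,U\};0)\ ,\quad(0;\{U^k,D\})\ ,
\qquad k\in\mathbb{Z}\quad .
\label{gens}
\end{equation}
\noi We prove in Appendix C that $V$ is then tangent to
\begin{equation}
(w+w^\dagger;0)\qquad\mbox{and}\qquad(0;w+w^\dagger)
\label{words}
\end{equation}
\noi for {\it every} product $w$ of factors $U$ and $D$.

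Fix a point $(U,D)$ of $V$, and let $\alg$ be the algebra of polynomials in
$U$ and $D$ with real coefficients. The flows of (\ref{words}) do not leave
the space of Hermitian pairs of $\alg$, and at $(U,D)$ the fields span that
space. By the inverse function theorem, $V$ contains a neighbourhood of
$(U,D)$ in it. Conversely, a relation with this property at each of its
points is two-loop finite with $F_1=0$, since (\ref{one}) and (\ref{two}) are
real polynomials in $U$ and $D$.

It remains to interpret $\alg$. By the double commutant theorem on
$\CC^n=\RR^{2n}$, it consists of the matrices that commute with every
real-linear map commuting with $U$ and $D$. Such a map is the sum of a linear
and an antilinear one, each of which commutes with $U$ and $D$. This is our
second result.

\begin{quote}
{\it A relation is two-loop finite if and only if, whenever it holds for a
pair $(U,D)$, it holds for all nearby Hermitian pairs that commute with every
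linear or antilinear map commuting with $U$ and $D$.}
\end{quote}

\noi The linear maps generate the flavour symmetries. The antilinear ones are
CP transformations, ordinary or generalized, of the whole quark sector or of
a decoupled part of it.

A generic pair has no such symmetry beyond baryon number, except for the
automatic CP invariance at $n=2$. In either case the pairs just described
fill an open set, once rotations are included. No non-constant flavour
parameter can therefore be corrected as in (\ref{corr}) so as to be conserved
at two loops. This applies to $\lambda_C$, to the invariants of \cite{HKS},
and to (\ref{traces}).

For three generations the complete list is short. If $U$ and $D$ have no
common invariant subspace, $\alg$ is $M_3(\CC)$ or $M_3(\RR)$. Otherwise one
generation decouples and the remaining block can be made real, so that $\alg$
is $M_2(\RR)\oplus\RR$, $\RR^3$, $\RR^2$ or $\RR$. The non-trivial conditions
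are thus CP conservation, the decoupling of one generation, the absence of
mixing, and the absence of mixing with two or three generations degenerate in
both sectors. In the SM with massless neutrinos each of them is an exact
symmetry of perturbation theory. For $n\leq3$, two loops therefore decide the
matter at all orders.

\section{Conclusion}

The relation found in \cite{Buysse} is the first member of a large family.
The generalized commutators $C_k$ evolve by a common transformation, and the
traces (\ref{traces}) complete the eigenvalue ratios of $UD$ into a full set
of one-loop finite parameters. For large $n$, almost all the mass ratios and
mixings can be traded for finite quantities.

The new parameters exist only for $n\geq4$. Their derivation uses nothing
about $\gamma_u$ and $\gamma_d$ except that they are real and flavour-blind.
It applies equally to leptons with Dirac masses. It also applies, above
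threshold, to the $4\times4$ Yukawa matrices of a model with a vector-like
generation, whose mirror quarks enter (\ref{one}) only through the
$\gamma$'s.

None of these parameters survives at two loops, where finiteness and symmetry
become equivalent. A principle that fixed $\lambda_C$ or its generalizations
would thus have to act at a definite scale, as a boundary condition. We have
not treated massless quarks, nor relations that involve the gauge or quartic
couplings at tree level. For large enough $n$, CP may be conserved in one
decoupled block and violated in another. Such a condition is two-loop finite,
but we make no claim about it at higher orders.

\section*{Appendix}

\appendix

\section{Introductory remark}

We use a few elementary facts about the vector fields tangent to a
submanifold. They are closed under Lie brackets and under multiplication by
smooth functions. The flow of one of them preserves the submanifold locally,
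and carries tangent fields to tangent fields. In particular, if two
rescalings are tangent, the components of a polynomial tangent field that
have definite degrees under them are separately tangent. The same statements
hold for the fields that annihilate a given function. Finally, a rational
function which takes its values in a fixed linear subspace on some open set
does so wherever it is defined.

\section{The planes in flavour space}

A generic set of $n$ planes in $\CC^n$ can be brought to the form
$\Pi_i=\mathrm{span}(e_i,He_i)$, with $H$ complex, by choosing a basis with
one vector in each plane. Moreover no proper complex algebraic set contains
all Hermitian matrices. A basis-independent property of generic planes
therefore holds for generic Hermitian $H$.

For $n=2$ each plane is the whole space, and $s=4$. For $n=3$ the planes can
be taken as the coordinate planes. They are preserved by the diagonal
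matrices only, and $s=3$. For $n=4$ one writes $\CC^4=\Pi_1\oplus\Pi_2$, with
$\Pi_3$ the graph of the identity and $\Pi_4$ the graph of a $2\times2$
matrix with distinct eigenvalues. The algebra is the commutant of that
matrix, and $s=2$.

For $n\geq5$ we show that generic planes satisfy
\begin{equation}
\sum_i\dim(W\cap\Pi_i)<2\dim W
\label{stab}
\end{equation}
\noi for every subspace $W$ other than $0$ and $\CC^n$. This is Mumford's
stability condition \cite{Mumford}. Let $k=\dim W$ and $m=n-k$. Suppose that
$W$ meets $n_1$ of the planes in a line and contains $n_2$ others, and put
$q=n_1+2n_2$. Meeting $W$ in a line imposes $m-1$ conditions on a plane, and
lying in $W$ imposes $2m$. The choice of $W$ involves $km$ parameters. For
generic planes one thus needs $n_1(m-1)+2n_2m\leq km$, that is
\begin{equation*}
(q-k)\,m\leq n_1\quad .
\end{equation*}
\noi Assume $q\geq2k$. Then $n_1\leq q\leq2(q-k)$, which forces $m\leq2$.
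From $n_1+n_2\leq n$ we also get $n_1\leq2n-q\leq2m$, which forces
$k\leq q-k\leq2$. Hence $n\leq4$, and (\ref{stab}) is proved.

Adding two inequalities (\ref{stab}), one sees that there are no proper
subspaces $W$ and $W'$ such that
\begin{equation}
\dim W+\dim W'=n\ ,\qquad
\dim(W\cap\Pi_i)+\dim(W'\cap\Pi_i)\geq2\quad\mbox{for all }i\quad .
\label{pair}
\end{equation}
\noi This has the two consequences used in the text.

First, let $\varphi$ preserve the planes, and subtract from it one of its
eigenvalues. If the result is not zero, its kernel and its image satisfy
(\ref{pair}), by the rank theorem applied to each $\Pi_i$. So $\varphi$ is a
multiple of the identity, and $s=1$.

Second, let $Z$ be a proper non-zero subspace invariant under all the
$\ell_i$. The anti-Hermitian matrix $[H,E_i]$ has image $\Pi_i$ and kernel
$\Pi_i^\perp$, so that
\begin{equation*}
\dim\,[H,E_i]Z=2-\dim(Z^\perp\cap\Pi_i)\quad .
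\end{equation*}
\noi By (\ref{ell}), $[H,E_i]Z$ lies both in $\Pi_i$ and in $[H,M]Z$. Then
$W=[H,M]Z$ and $W'=Z^\perp$ satisfy (\ref{pair}), which is impossible. The
$\ell_i$ are therefore irreducible.

\section{The tangent directions at two loops}

Let $V$ be a relation tangent to the fields (\ref{gens}). We prove that
$(0;\delta D)$ is tangent to $V$ for every Hermitian $\delta D$ in $\alg$.
The statement for $\delta U$ follows by exchanging $U$ and $D$. By continuity
of the fields (\ref{words}), it is enough to treat a dense set of points. We
may thus assume that the multiplicities of the eigenvalues of $U$ are locally
constant on $V$.

Fix $U$, with spectral projectors $P_a$, and write $D_{ab}=P_aDP_b$. We call
a diagonal block {\it scalar} if it is a real multiple of the identity. The
fields $(U^k;0)$ and the rotations move $U$ in all the directions that keep
its multiplicities. Hence
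\begin{equation*}
S=\{D:\ (U,D)\in V\}
\end{equation*}
\noi is locally a submanifold. Since a degenerate eigenvalue of $U$ cannot
split, $P_a\,\delta U\,P_a$ is scalar for every vector tangent to $V$. For
the field $(\{D^{-1},U\};0)$, this says that $P_aD^{-1}P_a$ is scalar on $S$.

Let $h=\sum_ah_aP_a$ with real $h_a$. The fields $\delta D=\{h,D\}$ are
tangent to $S$, and their flows are $D\mapsto e^hDe^h$. They carry the
tangent fields $\delta D=1$ and $\delta D=D^{-1}$ to $e^{-2h}$ and
$e^{-2h}D^{-1}e^{-2h}$. Separating the dependence on the $h_a$, we get the
tangent fields
\begin{equation*}
\delta D=P_a\qquad\mbox{and}\qquad\delta D=P_bD^{-1}P_c+\mbox{h.c.}
\end{equation*}
\noi The first ones generate the translations $D\mapsto D+h$. It follows that
$P_b(D+h)^{-1}P_c+\mbox{h.c.}$ is tangent to $S$ at $D$, and that
$P_a(D+h)^{-1}P_a$ is scalar. This holds for small $h$, hence for all
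positive $h$. We expand at large $h_a$,
\begin{equation*}
(D+h)^{-1}=h^{-1}-h^{-1}Dh^{-1}+h^{-1}Dh^{-1}Dh^{-1}-\dots
\end{equation*}
\noi and collect the coefficients. For distinct $a,b,c$, the three fields
\begin{equation}
\delta D_{aa}=1\ ,\qquad\delta D_{bc}=D_{bc}\ ,\qquad
\delta D_{bc}=D_{ba}D_{ac}
\label{blocks}
\end{equation}
\noi are tangent to $S$. In each of them only the indicated block and its
adjoint vary. Moreover
\begin{equation}
D_{aa}\quad\mbox{and}\quad D_{ab}D_{ba}\quad\mbox{are scalar on }S\quad .
\label{scalar}
\end{equation}

By (\ref{scalar}), each non-zero block $D_{ab}$ is a multiple of a unitary
map. We may assume that the set of non-zero blocks is locally constant. The
last field in (\ref{blocks}) then shows that $D_{bc}\neq0$ whenever $D_{ba}$
and $D_{ac}$ are non-zero. The labels thus fall into classes, such that all
blocks are non-zero within a class and zero between classes. The elements of
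$\alg$ do not connect different classes, so we can treat one class
$\{1,\dots,r\}$ at a time.

We choose the bases of the eigenspaces so that $D_{1a}$ is a positive
multiple of the unit matrix for $a=2,\dots,r$. The rotations within the
eigenspaces and the rescalings in (\ref{blocks}) move these blocks in all the
directions allowed by (\ref{scalar}). Fixing their values therefore defines a
submanifold $S'$ of $S$. The fields (\ref{blocks}) with $b,c\geq2$ are
tangent to $S'$.

Taking $a=1$ in the last of them, we can add a small real multiple of the
unit matrix to any $D_{bc}$. By (\ref{scalar}), $D_{bc}+D_{cb}$ must then be
scalar. We write
\begin{equation*}
D_{bc}=x_{bc}+J_{bc}\ ,\qquad x_{bc}\in\RR\ ,\qquad
J_{bc}^\dagger=J_{cb}=-J_{bc}\quad .
\end{equation*}
\noi The $x_{bc}$ can be shifted freely, and each $J_{bc}^2$ is scalar. Now
take distinct $a,b,c\geq2$ and expand
$\delta D_{bc}=(x_{ba}+J_{ba})(x_{ac}+J_{ac})$ in powers of the $x$'s. Each
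coefficient is a tangent field, whose Hermitian part is necessarily scalar.
Together with the rescalings, we obtain the tangent fields
\begin{equation}
\delta J_{bc}=J_{bc}\ ,\qquad\delta J_{bc}=J_{ba}\ ,\qquad
\delta J_{bc}=J_{ac}\ ,\qquad\delta J_{bc}=[J_{ba},J_{ac}]\quad .
\label{Js}
\end{equation}

There are $N=(r-1)(r-2)/2$ matrices $J_{bc}$ with $2\leq b<c$. Let
$\mathcal{J}$ be their real span, whose dimension we may assume to be locally
constant. Any two pairs $\{b,c\}$ are joined by a chain of pairs that share a
label. The linear fields in (\ref{Js}) therefore generate $gl(N,\RR)$, acting
on the list of the $J_{bc}$. It follows that {\it each $J_{bc}$ can be varied
independently within $\mathcal{J}$} without leaving $S'$. In particular every
element of $\mathcal{J}$ has a scalar square, and $\mathcal{J}$ has a basis
of anticommuting matrices $\tau_j$ with $\tau_j^2=-1$.

We claim that $\mathbb{K}=\RR\,1+\mathcal{J}$ is closed under products. The
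argument is close to Frobenius' classification of the real division algebras.
If $\dim\mathcal{J}\leq1$ there is nothing to prove. Otherwise $r\geq4$, and
the last field in (\ref{Js}) is available. The triple
$(J_{ba},J_{ac},J_{bc})$ ranges over an open subset of $\mathcal{J}^3$.

Suppose $\dim\mathcal{J}=2$, and take $J_{ba}$ and $J_{ac}$ independent.
Their commutator is a non-zero multiple of $\tau_1\tau_2$, which is not in
$\mathcal{J}$. The last field in (\ref{Js}) would then increase
$\dim\mathcal{J}$, contrary to our assumption.

Suppose $\dim\mathcal{J}\geq3$. The same field must keep $J_{bc}^2$ scalar,
so $\{J_{bc},[J_{ba},J_{ac}]\}$ is scalar. This holds on an open set of
triples, hence for all of them. For $j\geq3$ it gives that
$\tau_1\tau_2\tau_j$ is scalar, that is $\tau_j=\pm\tau_1\tau_2$. So
$\dim\mathcal{J}=3$, and $\mathbb{K}$ is the algebra of quaternions. The
claim is proved.

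All the blocks of $U$ and $D$ in our class lie in $\mathbb{K}$, and so do
those of any element of $\alg$. A Hermitian element has moreover scalar
diagonal blocks. It remains to check that all such directions are tangent to
$S$. The diagonal blocks are covered by (\ref{blocks}). We have just seen
that $\delta D_{bc}$ is arbitrary in $\mathbb{K}$ for $b,c\geq2$. The real
part of $\delta D_{1a}$ is given by the rescaling in (\ref{blocks}). Its part
in $\mathcal{J}$ is given by the rotation of the $a$-th eigenspace generated
by $\tau_j$. This rotation leaves $U$ fixed, and it changes the blocks
$D_{ab}$ with $b\geq2$ by elements of $\mathbb{K}$, which can be compensated.
Every Hermitian $\delta D$ in $\alg$ is therefore tangent, which establishes
(\ref{words}).

\end{document}
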